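\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Small limit sets of geometric progressions modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le\theta\le2$, we show that the bases $\alpha>1$ for which some nonzero sequence $(\xi\alpha^k)$ has a limit set modulo one of measure at most $\alpha^{-\theta}$ form a set of Hausdorff dimension $2-\theta$ in every interval. Thus, outside a set of bases of dimension zero, every such limit set has measure greater than $\alpha^{-2}$, and the exponent is optimal. For Mahler's interval $[0,1/2)$, with exceptions of density zero allowed, the critical base is $\sqrt2$.
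\end{abstract}
\maketitle

\section{Introduction}

For fixed $\xi\ne0$, the sequence $(\xi\alpha^k)$ is uniformly distributed modulo one for almost every $\alpha>1$, by a theorem of Koksma \cite{Koksma}. The exceptional bases for fixed $\xi$ were studied in \cite{BM,Kahane2,Baker,BLR}. Statements valid for \emph{every} $\xi$ are harder to obtain. Mahler's question \cite{Mahler}, whether $\{\xi(3/2)^k\}<1/2$ can hold for some $\xi>0$ and all $k\ge0$, is the best known example. Flatto, Lagarias, and Pollington \cite{FLP} bounded from below the spread of the limit values when $\alpha$ is rational. Dubickas \cite{Dubickas} treated algebraic $\alpha$, and Chen, Ye, and Zheng \cite{CYZ} treated linear recurrent sequences with integer recurrence relations.

These results depend on an integer recurrence relation, which a transcendental base does not have. For general bases, Pisot \cite{Pisot} proved that only countably many pairs $(\xi,\alpha)$ satisfy $\limsup\lVert\xi\alpha^k\rVert<1/(2(1+\alpha)^2)$, and Boyd \cite{Boyd} showed that the order $\alpha^{-2}$ is correct for large $\alpha$. Pisot's argument, like the later one of Erd\H os \cite{Erdos} and Kahane \cite{Kahane}, predicts the nearest integer to each term from the two preceding terms. It needs the sequence to lie near a few points, and it gives no bound on the dimension for Mahler's interval.

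In this paper we find the exact threshold, for limit sets of any shape and in every range of bases. Let $E(\xi,\alpha)$ be the set of limit values of $(\xi\alpha^k)$ in $\T=\R/\Z$. We write $|\cdot|$ for Lebesgue measure and $\dim$ for Hausdorff dimension.

\begin{theorem}\label{t:limit}
For every nonempty open interval $J\subseteq(1,\infty)$ and every $\theta>0$,
\[
\dim\{\alpha\in J\mid |E(\xi,\alpha)|\le\alpha^{-\theta}\text{ for some }\xi\ne0\}=\min(1,\max(0,2-\theta)).
\]
\end{theorem}

In particular, for all $\alpha>1$ outside a set of dimension zero and all $\xi\neq0$, we have $|E(\xi,\alpha)|>\alpha^{-2}$, and hence
\[
\limsup_{k\to\infty}\{\xi\alpha^k\}-\liminf_{k\to\infty}\{\xi\alpha^k\}>\alpha^{-2}.
\]
This lower bound tends to $1$ as $\alpha\to1$.

To state the main theorem, call a subset of $\T$ \emph{elementary} if it is a nonempty finite union of closed arcs of positive length. We test real numbers for membership in such a set modulo one. ``Almost all $k$'' means all $k\ge0$ outside a set of density zero.

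\begin{theorem}\label{t:main}
Let $(g_k)_{k\ge0}$ be any real sequence and write $x_k=\xi\alpha^k+g_k$. Let $S\subseteq\T$ be elementary, let $J\subseteq(1,\infty)$ be a nonempty bounded open interval with supremum $\beta$, and put
\[
\Delta=\min\Bigl(1,\max\Bigl(0,\,2+\frac{\log|S|}{\log\beta}\Bigr)\Bigr).
\]
\begin{enumerate}
\item The set of $\alpha\in J$ for which some $\xi\ne0$ satisfies $x_k\in S$ for almost all $k$ has dimension $\Delta$. The same holds with $\xi>0$.
\item For every $\eps>0$ there is an elementary set $R$ with $|R|\le\eps$ such that the set of $\alpha\in J$ for which some $\xi>0$ satisfies $x_k\in S\cup R$ for all $k\ge0$ has dimension at least $\Delta-\eps$.
\end{enumerate}
\end{theorem}

The sequence $(g_k)$ may be, for instance, a polynomial or any linear recurrent sequence. For Mahler's interval we obtain the following.

\begin{cor}\label{c:Mahler}
\begin{enumerate}
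\item The set of $\alpha\in(1,\beta)$ for which some $\xi>0$ satisfies $\{\xi\alpha^k\}<1/2$ for almost all $k$ has dimension $0$ if $\beta\le\sqrt2$, and dimension $2-\log2/\log\beta$ if $\sqrt2\le\beta\le2$.
\item For every $\eps>0$ there is an elementary set $R$ with $|R|\le\eps$ such that the bases $\alpha\in(\frac32-\eps,\frac32+\eps)$ for which some $\xi>0$ satisfies $\xi\alpha^k\in[0,\frac12)\cup R$ for all $k\ge0$ form a set of dimension greater than $0.29$.
\end{enumerate}
\end{cor}

We do not prove that $R$ can be omitted, and we do not answer Mahler's question; see Section~\ref{s:disc}.

A small change in $(\xi,\alpha)$ adds to $(x_k)$, to first order, a sequence $((v_0+kv_1)\alpha^k)$, that is, a solution of the linear recurrence with characteristic polynomial $(x-\alpha)^2$. Each step multiplies the number of distinguishable solutions by $\alpha^2$, and the condition $x_k\in S$ should retain a proportion $|S|$ of them. The difficulty is that these conditions are far from independent when $\alpha$ is small. We handle it with an entropy inequality (Proposition~\ref{p:entropy}), from which both the upper and the lower bounds follow.

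The principle behind this inequality, that a law whose entropy does not grow under convolution must be almost invariant, comes from Hochman's work on self-similar measures \cite{Hochman}. The resulting counting bound, uniform in all shifts, is an analogue of the slicing theorems of Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. The set $R$ is chosen at random, in the spirit of Moreira and Yoccoz \cite{MY}. We use no theorem from these papers.

Section~\ref{s:entropy} contains the entropy inequality and the counting bound. Section~\ref{s:proofs} contains the proofs of the results stated above. Section~\ref{s:disc} lists what remains open.

\section{An entropy inequality}\label{s:entropy}

Fix $\alpha>1$ and put $\lambda=\log\alpha$. For $v=(v_0,v_1)\in\R^2$ and $k\in\Z$, set
\[
v(k)=(v_0+kv_1)\alpha^k,\qquad Mv=\alpha(v_0+v_1,v_1),
\]
so that $(Mv)(k)=v(k+1)$. We work in $V_1=\R\times\{0\}$ or $V_2=\R^2$. In $V_d$, the unit cube is $Q=[0,1]^d$, and the \emph{last coordinate} is $v_{d-1}$. For $e\in\T^n$ we write $e+v=(e_k+v(k))_{0\le k<n}$. The integer $m$ is always so large that $\lVert M^{-m}\rVert\le1/4$. The closed $\eta$-neighborhood of $S$ is denoted by $S_\eta$.

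We write $h$ for differential entropy, so that $h\le0$ on $\T^n$, and $I$ for mutual information. We use the standard properties of these quantities, including Pinsker's inequality \cite{CT}. We also use the bounded differences inequality \cite{McDiarmid}: if $X$ is a function of independent variables, and changing the $i$th one changes $X$ by at most $c_i$, then each of the events $X\ge\E X+t$ and $X\le\E X-t$ has probability at most $\exp(-2t^2/\sum c_i^2)$.

\begin{defn}
Let $\cD$ be the set of $\alpha>1$ such that for every $H$ there is $C_0$ with $|P(\alpha)|\ge e^{-C_0n}$ for all $n\ge1$ and all nonzero $P\in\Z[x]$ of degree $<n$ and height $\le H$.
\end{defn}

The following lemma is standard.

\begin{lemma}\label{l:D}
The set $(1,\infty)\setminus\cD$ has dimension zero.
\end{lemma}

\begin{proof}
Fix $H$ and $0<\eps<1$. By Jensen's formula for the reciprocal polynomial, each such $P$ has at most $r=r(H,\eps)$ roots of modulus $\ge1+\eps$. So if $\alpha\ge1+2\eps$, $e^{-C}<\eps$ and $|P(\alpha)|<e^{-Cn}$, then $\alpha$ is within $(e^{-C}/\eps)^{n/r}$ of a root of $P$. There are at most $n(2H+1)^n$ roots in all. The set of $\alpha\ge1+2\eps$ for which this happens for infinitely many $n$ therefore has dimension at most $r\log(2H+1)/(C+\log\eps)$. A transcendental $\alpha\notin\cD$ belongs to this set for some $H,\eps$ and every $C$.
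\end{proof}

\begin{defn}
Let $\kappa$ be a probability density on $\T$ that is a trigonometric polynomial. An \emph{$(m,L)$-walk} in $V_d$ consists of a point $e\in\T^{mL}$, independent variables $Z=(Z_k)_{k<mL}$ of density $\kappa$, and random steps $w_j=w_j'+u_j\in V_d$, $0\le j<L$, such that:
\begin{itemize}
\item $|M^{-m}w_j|\le2$;
\item $u_j$ is uniform on $Q$ and independent of $(Z,w_0,\dots,w_{j-1},w_j')$;
\item $(Z_k)_{k\ge mj}$ is independent of $((Z_k)_{k<mj},w_0,\dots,w_{j-1})$.
\end{itemize}
We put $p_0=0$, $p_{j+1}=M^mp_j+w_j$, $\cF_j=\sigma(Z,w_0,\dots,w_{j-1})$, and
\[
Y^j=\bigl(e_{mj+k}+Z_{mj+k}+p_j(k)\bigr)_{0\le k<m(L-j)}.
\]
The first $m$ coordinates of $Y^j$ are denoted by $\bar Y^j$.
\end{defn}

Every sum $\sum_{i\ge0}M^{-m(i+1)}w_{j+i}$ has norm at most $3$. In what follows, the index $j$ is chosen uniformly and independently of the walk. Conditioning on $\cF_j$ includes conditioning on $j$, whereas $h(\bar Y^j,w_j)$ is the entropy of the mixture over $j$.

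\begin{prop}\label{p:entropy}
Let $\alpha\in\cD$ and $d\in\{1,2\}$. There is $C=C(\alpha,\kappa)$ with the following property. Let $m$ be large and $\eps\ge0$, and let $L$ be large in terms of $\alpha,\kappa,m,\eps$. Consider an $(m,L)$-walk such that, with probability at least $1-\eps$, the last coordinate of $w_j$ has conditional variance at least $100$ given $\cF_j$. Then
\[
h(w_j\mid\cF_j)\le h(\bar Y^j,w_j)+C(1+\eps m).
\]
\end{prop}

\begin{proof}
Fix $m$ and $\eps$, and consider any sequence of such walks with $L\to\infty$. For fixed $n$, let $X_n=(w_j,\dots,w_{j+n-1})$ and let $Y_n$ be the first $mn$ coordinates of $Y^j$. The density and the support of $(Y_n,X_n)$ are bounded independently of $L$. Hence discarding boundedly many values of $j$, or shifting $j$ by a bounded amount, changes the entropies below by $o(1)$. Passing to a subsequence, we may assume that the limits
\[
a_n=\lim h(Y_n,X_n),\qquad b_n=\lim h(X_n\mid Y_n),\qquad b=\lim h(w_j\mid\cF_j)
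\]
exist for all $n$. We have $a_n\ge-mn\log\max\kappa$ and $b_n\ge nb\ge0$. It suffices to prove $b\le a_1+C(1+\eps m)$.

\emph{Step 1: near independence.} Write $Y_{n+n'}=(Y^-,Y^+)$ and $X_{n+n'}=(X,X')$, where $Y^-=Y_n$ and $X=X_n$. Let $B$ be the first $mn'$ coordinates of $Y^{j+n}$. Then
\[
B=Y^++\omega,\qquad\omega=\sum_{t<n}M^{m(n-1-t)}w_{j+t}.
\]
Thus $h(Y_{n+n'},X_{n+n'})=h(Y^-,X,B,X')$ and $h(X'\mid X,Y_{n+n'})\le h(X'\mid B)$. In the limit $L\to\infty$ this gives
\[
I(Y^-,X;B)\le a_n+a_{n'}-a_{n+n'},\qquad I(X;Y^+\mid Y^-)\le b_n+b_{n'}-b_{n+n'}.
\]
In particular $(a_n)$ and $(b_n)$ are subadditive, so $a_n/n$ and $b_n/n$ converge. Let $C_0$ be the constant in the definition of $\cD$ for $H=\deg\kappa$. Put $c=\min(1,\lambda/2C_0)$ and $n'=\lfloor cn\rfloor$. From now on, $o(\cdot)$ refers to the limit $L\to\infty$ followed by $n\to\infty$. We have
\begin{equation}\label{e:indep}
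I(X;B\mid Y^-)+I(X;Y^+\mid Y^-)=o(n).
\end{equation}
Since $-h(B)$ tends to $b_{n'}-a_{n'}\ge n'(b-a_1)$, it suffices to show that
\begin{equation}\label{e:goal}
-h(B)\le C_1(1+\eps m)n+o(n),\qquad C_1=C_1(\alpha).
\end{equation}

\emph{Step 2: smoothing.} We will choose large constants $\Lambda,\varrho,D$, in this order, depending on $m$ but not on $n$ or $L$. Let $G$ be an independent standard Gaussian vector in $V_d$, and put
\[
\Gamma_i=\varrho M^{mi}G,\qquad\phi_i=h(B+\Gamma_i)\qquad(0\le i\le n).
\]

We have $B=B'+u$, where $u=u_{j+n-1}$ is uniform on $Q$ and independent of $B'$. The fractional part of $u+\Gamma_0$ is again uniform on $Q$, and its integer part has bounded entropy. Hence $\phi_0\le h(B)+O_\varrho(1)$.

The variables $Z_k$ occurring in $B$ are independent of its other summands. So the Fourier coefficient of $B$ at $\ell\in\Z^{mn'}$ vanishes unless $\max|\ell_k|\le H$. For such $\ell\ne0$, the Gaussian variable $\sum\ell_k\Gamma_n(k)$ has standard deviation at least $\alpha^{mn}|\sum\ell_k\alpha^k|\ge\alpha^{mn/2}$. The density of $B+\Gamma_n$ is therefore uniformly $1+o(1)$, and $\phi_n=o(1)$. This is the only use of the assumption $\alpha\in\cD$.

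It remains to bound the increments of $\phi_i$. In law, $\Gamma_{i+1}=\Gamma_i+\varrho M^{mi}G'$, where $G'$ is an independent Gaussian vector of covariance $M^m(M^m)^{\mathsf T}-\mathrm{Id}$. Put $t=n-i$ and $\cG_t=\sigma(Y^-,w_j,\dots,w_{j+t-1})$. Then
\begin{equation}\label{e:incr}
\phi_{i+1}-\phi_i=I(G';B+\Gamma_i+\varrho M^{mi}G')\le I(G';B+\Gamma_i+\varrho M^{mi}G'\mid\cG_t).
\end{equation}
For every value of the conditioning, the last quantity is at most $I(G';G+G')=d\lambda m$. We will show that it is usually at most $1$.

\emph{Step 3: nondegeneracy.} For $i\ge D$, put $\sigma_t=\sum_{l<D}M^{-m(l+1)}w_{j+t+l}$. We claim that, outside an event of probability $4\eps+o(1)$, the conditional covariance matrix of $\sigma_t$ given $\cG_t$ is at least $c_1\mathrm{Id}$, where $c_1=c_1(\alpha,m)>0$.

Call an index \emph{good} if the variance hypothesis holds there. Given $\cF_{j+t+l}$, the vector $\sigma_t$ equals a constant plus $M^{-ml}\sigma'$, where $|\sigma'|\le3$. If $j+t+l$ is good, the last coordinate of $\sigma'$ has conditional standard deviation at least $\alpha^{-m}(10-3)\ge\alpha^{-m}$. For $d=2$ and a linear form $(\ell_0,\ell_1)$ of norm one, the value of the form at $\sigma_t$ then has conditional standard deviation at least
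\[
\alpha^{-ml}\bigl(\alpha^{-m}|\ell_1-ml\ell_0|-3|\ell_0|\bigr).
\]
This is bounded below by a positive constant, with $l=0$ if $|\ell_0|\le\alpha^{-m}/10$, and with a large fixed $l=l_1(\alpha,m)$ otherwise. We take $D>l_1$. For $d=1$, take $l=0$. Outside an event of probability $4\eps+o(1)$, each of $j+t$ and $j+t+l_1$ is good with conditional probability at least $1/2$ given $\cG_t$. Since $\cG_t\subseteq\cF_{j+t+l}$, the claim follows from the law of total variance.

Let $\sigma^0,\dots,\sigma^d$ be conditionally independent copies of $\sigma_t$. The mean square of $\det(\sigma^1-\sigma^0,\dots,\sigma^d-\sigma^0)$ is $(d+1)!$ times the determinant of the covariance matrix, and the vectors are bounded. So, outside the same event, this determinant has absolute value at least $c_2$ with conditional probability at least $c_2$, where $c_2=c_2(\alpha,m)>0$.

\emph{Step 4: almost invariance.} By \eqref{e:indep} and the chain rule, for all but $o(n)$ values of $t$ we have
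\[
I(\sigma_t;B\mid\cG_t)+I(\sigma_t;Y^+\mid\cG_t)=o(1).
\]
Fix such a $t$. Let $\omega_t$ be the sum of the first $t$ terms of $\omega$, so that
\[
B=Y^++\omega_t+M^{mi}(\sigma_t+r),\qquad|r|\le3\cdot4^{-D}.
\]
Let $\mu$ and $\nu$ be the conditional laws of $B+\Gamma_i$ and $Y^++\omega_t+\Gamma_i$ given $\cG_t$. Let $\tau_v$ denote translation by $M^{mi}v$. By Pinsker's inequality, conditioning also on $\sigma_t$ changes these laws by $o(1)$ in mean total variation. Because of the Gaussian summand, dropping $r$ costs $O(4^{-D})$. Hence
\[
\E\lVert\mu-\tau_{\sigma_t}\nu\rVert\le O(4^{-D})+o(1).
\]

Given $\zeta>0$, take $D$ large and apply Markov's inequality and Step~3. Outside an event of probability $4\eps+1/m+o(1)$, we find $d$ vectors $\sigma^l-\sigma^0$ of norm at most $6$, with determinant at least $c_2$ in absolute value, each of which moves $\mu$ by at most $\zeta$. Any $v$ with $|v|\le\varrho\Lambda$ lies within $12$ of an integer combination of these vectors with coefficients $O(\varrho\Lambda/c_2)$. A translation $\tau_{v'}$ with $|v'|\le12$ moves $\mu$ by $O(1/\varrho)$. Thus
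\begin{equation}\label{e:inv}
\lVert\tau_v\mu-\mu\rVert=O(1/\varrho+\zeta\varrho\Lambda/c_2)\qquad(|v|\le\varrho\Lambda).
\end{equation}

Let $f_y$ be the density of $\tau_{\varrho y}\mu$ with respect to $\mu$. The conditional information in \eqref{e:incr} is at most the mean of $\int f_y\log f_y\,d\mu$ over $y=G'$. Data processing, applied to translates of the Gaussian, gives $\int f_y\log f_y\,d\mu\le|y|^2/2$ and $\int f_y^2\,d\mu\le e^{|y|^2}$. The first bound makes the contribution of $|y|>\Lambda$ at most $1/2$ for large $\Lambda$. For $|y|\le\Lambda$, the second bound and the Cauchy--Schwarz inequality give
\[
\int f_y\log f_y\,d\mu=O\Bigl(\int|f_y-1|^{3/2}d\mu\Bigr)=O\bigl(e^{\Lambda^2/2}\lVert\tau_{\varrho y}\mu-\mu\rVert^{1/2}\bigr).
\]
By \eqref{e:inv}, this is at most $1/2$ if $\varrho$ is large and then $\zeta$ is small.

So $\phi_{i+1}-\phi_i\le1+d\lambda m(4\eps+1/m+o(1))$ for all but $o(n)$ values of $i$, and the other increments are at most $d\lambda m$. Summing over $i$ proves \eqref{e:goal}.
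\end{proof}

For an elementary set $S$ and $e\in\T^m$, put
\[
A_d(S,e)=\{M^mv\mid v\in Q,\ e+v\in S^m\}\subseteq V_d.
\]
Let $N_d(S,m)$ be the maximum, over $e$, of the number of grid cubes $a+[0,1)^d$, $a\in\Z^d$, that meet $A_d(S,e)$. For $d=2$, let $N'(S,m)$ be the maximal number of such cubes in one horizontal row.

\begin{prop}\label{p:count}
For $\alpha\in\cD$ and $m\to\infty$,
\[
N_d(S,m)\le e^{o(m)}\max(1,\alpha^d|S|)^m,\qquad N'(S,m)\le e^{o(m)}\max(1,\alpha|S|)^m.
\]
\end{prop}

\begin{proof}
Write $N(m)=N_d(S,m)$. Since $e$ is arbitrary, $N(m+m')\le4N(m)N(m')$. So $\gamma=\lim\frac1m\log N(m)$ exists and $4N(m)\ge e^{\gamma m}$. Put $\gamma'=0$ if $d=1$, and $\gamma'=\limsup\frac1m\log N'(S,m)$ if $d=2$. We first show that
\begin{equation}\label{e:dich}
\gamma>\gamma'\quad\Longrightarrow\quad\gamma\le d\lambda+\log|S|.
\end{equation}

Fix $0<\eta<1/2$, and take for $\kappa$ a Fej\'er kernel giving mass at least $1-\eta$ to $[-\eta,\eta]$. Let $0<\eps<\gamma-\gamma'$, let $m$ be large, and let $L\to\infty$. Choose $e\in\T^{mL}$ attaining $N(mL)$. In each cube that is counted, choose one point $M^{mL}v$ of $A_d(S,e)$, and let $v$ be uniform among these choices. With independent $u_j$ and $Z$, put $p_{j+1}=M^{m(j+1)}v+u_j$. This defines a walk, with $w_j'=M^m(M^{mj}v-p_j)$.

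The density of $p_L$ is at most $4/N(mL)$, and $p_1,\dots,p_L$ are independent and uniform on unit cubes given $v$. Therefore
\[
L\,h(w_j\mid\cF_j)=h(p_1,\dots,p_L)\ge h(p_L)\ge\gamma mL-O(1).
\]
Given $\cF_j$, the vector $M^{mj}v-p_j$ lies in $\pm Q$, so $w_j$ lies in a translate of $A_d(S,e')+Q$ for some $e'$. Its conditional entropy is thus always at most $\log4N(m)\le(\gamma+\eps^2/2)m$. By Markov's inequality, it is at least $(\gamma-\eps)m$ with probability at least $1-\eps$. On the other hand, suppose the last coordinate has conditional variance less than $100$. Then that coordinate has entropy $O(1)$, and the conditional entropy of $w_j$ is at most $(\gamma'+o(1))m<(\gamma-\eps)m$. So Proposition~\ref{p:entropy} applies.

The $k$th coordinate of $\bar Y^j+M^{-m}w_j$ is
\[
e_{mj+k}+v(mj+k)+Z_{mj+k}+u_j(k-m).
\]
Except for $O_\eta(1)$ values of $k$, it lies in $S_{2\eta}$ with probability at least $1-\eta$. Its entropy is then at most $\psi(\eta)=(1-\eta)\log|S_{2\eta}|+H_2(\eta)$, where $H_2$ is the binary entropy function. Also $h(w_j)\le d\lambda m+O(1)$. Hence
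\[
h(\bar Y^j,w_j)=h(\bar Y^j+M^{-m}w_j,w_j)\le(\psi(\eta)+d\lambda)m+O_\eta(1).
\]
Letting $m\to\infty$ gives $\gamma\le\psi(\eta)+d\lambda+C\eps$. Letting $\eps\to0$ and then $\eta\to0$ proves \eqref{e:dich}, and with it the bound for $N_1$.

Next let $v\in[0,1]^2$ and $M^mv=(t,a+\vartheta)$, with $a\in\Z$ fixed and $0\le\vartheta<1$. Then $v(k)=\alpha^{k-m}(t+(k-m)(a+\vartheta))$. The contribution of $\vartheta$ is at most $\eta$ for $k<m-O_\eta(1)$, and $\alpha^{-m}t$ ranges over an interval of length at most $2$. So
\[
N'(S,m)=O_\eta\bigl(N_1(S_\eta,m-O_\eta(1))\bigr).
\]
Letting $\eta\to0$ gives the bound for $N'$. Finally, \eqref{e:dich} gives the bound for $N_2$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Fix $(g_k)$ and $S$, and put $s(a)=\min(1,2+\log|S|/\log a)$. In this section $\alpha\in\cD$ is a reference point, used to define $v(k)$ and $M$, and $a$ denotes a variable base.

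A \emph{node} is a triple $(t,y,a)$ with $t\in\Z_{\ge0}$, $y>0$ and $a>1$. It represents the sequence $z_k=ya^{k-t}+g_k$. Its \emph{child} with step $n$ and vector $v$, where $|v|\le3$, is the node $(t+n,y',a')$ given by
\[
a'=a(1+v_1/y),\qquad y'=(y+v_0)a'^n.
\]
The child represents $z_k'=(y+v_0)a'^{k-t}+g_k$. For fixed $n$, as $a\to\alpha$ and $y\to\infty$,
\begin{equation}\label{e:lin}
z'_k-z_k=v(k-t)+o(1)\qquad(|k-t|\le n).
\end{equation}
If $y\ge6$ and $a,a'\ge b>1$, the mean value theorem gives
\begin{equation}\label{e:past}
|z'_{t-l}-z_{t-l}|\le9lb^{-l}\qquad(l\ge1).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}(1)]
Changing the signs of $S$ and $(g_k)$ if necessary, we may consider only $\xi>0$. By Lemma~\ref{l:D}, it suffices to treat a small neighborhood $U$ of each $\alpha\in\cD\cap J$. Let $\gamma=\max(0,2\lambda+\log|S|)$ and $0<\eps<1$. By Proposition~\ref{p:count}, choose $\eta$ and $m$ with $16N_2(S_\eta,m)\le e^{(\gamma+\eps)m}$. Cover $\T$ by $q$ translates of $S$.

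The \emph{box} of a node $(t,y,a)$ consists of the pairs $(\xi,a')$ with $a'\in U$ such that $\xi a'^t=y+v_0$ and $a'=a(1+v_1/y)$ for some $v\in[-2,2]^2$. We take $a\in U$, with $U$ small and $y$ large. Divide the box into classes according to the following data:
\begin{itemize}
\item a unit square $v^*+Q$ containing $v$, among the $16$ that make up $[-2,2]^2$;
\item the set $T$ of $k\in[t,t+m)$ with $\xi a'^k+g_k\notin S$;
\item for each $k\in T$, one of the $q$ translates that contains $\xi a'^k+g_k$;
\item the grid square containing $M^m(v-v^*)$.
\end{itemize}
By \eqref{e:lin}, at most $16q^{\#T}N_2(S_\eta,m)$ classes correspond to a given $T$. With $\chi=\eps/q$, we get
\[
\sum_{\text{classes}}\chi^{\#T}\le e^{(\gamma+2\eps)m}.
\]
Take two points of one class, with vectors $v$ and $v'$. In the box at time $t+m$ centered at the first, the second has vector $M^m(v'-v)+o(1)$. So each class lies in a single box at time $t+m$, and we can iterate.

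Choose $\delta>0$ with $\chi^{-\delta}\le e^\eps$. After $j$ iterations, the pairs with at most $\delta jm$ exceptional indices are covered by $e^{(\gamma+3\eps)jm}$ boxes. Each of these projects to a set of bases of diameter $O((\inf U)^{-jm})$. Countably many initial boxes cover all pairs, and a pair with exceptions of density zero is covered in this way for all large $j$. The bases in $U$ therefore have dimension at most $(\gamma+3\eps)/\log\inf U$. This is arbitrarily close to $\gamma/\lambda$, which is at most $\max(0,2+\log|S|/\log\beta)$.
\end{proof}

For the lower bounds we need three lemmas. The first produces many finite orbits with few exceptions, whatever the shifts may be.

\begin{lemma}\label{l:many}
Let $\alpha\in\cD$, $s=s(\alpha)>0$ and $0<\delta<s/2$. There is $\eta>0$ such that, for arbitrarily large $n$, there is a family of $e^{O(n)}$ finite sets $\cV\subseteq\{v\in\R^2\mid|v|\le3\}$ with the following properties.
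\begin{enumerate}
\item For every $e\in\T^n$, some $\cV$ in the family has the property that, for each $v\in\cV$, the arc of radius $\eta$ about $e_k+v(k)$ lies in $S$ for all but $\delta n$ indices $k<n$.
\item Each $\cV$ has at least $\alpha^{(s-\delta)n}$ elements, and their last coordinates differ pairwise by at least $90\alpha^{-n}$.
\item For $1\le l\le n$ and $c\in\R$, the strip $|v_0-lv_1-c|\le\alpha^{-n/4}$ contains at most $\alpha^{-sn/10}\#\cV$ elements of $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an elementary set $S'$ and $\eta>0$ such that $S'_{4\eta}\subseteq S$ and
\[
\min(\alpha^2|S'|,\alpha)>\alpha^{s-\delta/2}.
\]
Put $\delta_1=\delta/8$, and choose $\kappa$ giving mass at least $1-\delta_1$ to $[-\eta,\eta]$. Let $m$ be large and $K=\lceil\alpha^{(s-\delta/2)m}\rceil$.

Call $f\in\T^m$ \emph{rich} if $A_2(S',f)$ contains $K$ points whose last coordinates differ pairwise by at least $100$. The area of $A_2(S',f)$ has mean $(\alpha^2|S'|)^m$ over $f\in\T^m$. By Proposition~\ref{p:count}, it never exceeds $e^{o(m)}$ times this mean. So it is at least half the mean on a set of measure at least $e^{-o(m)}$. For such $f$, the bound for $N'$ shows that $A_2(S',f)$ meets at least $e^{-o(m)}\min(\alpha^2|S'|,\alpha)^m$ rows, so $f$ is rich.

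Let $\Omega$ be the set of points of $\T^m$ that differ from a rich point in at most $\delta_1m$ coordinates. Apply the bounded differences inequality to the Hamming distance from the rich set. The lower tail shows that this distance has mean $o(m)$. The upper tail then gives $|\T^m\setminus\Omega|\le e^{-\delta_1^2m}$. To each $f\in\Omega$ assign measurably the list of $K$ points of such a nearby rich point. To each $f\notin\Omega$ assign the list of one fixed rich point.

Let $n=mL$, and replace $e$ by a point, within $\eta$ in each coordinate, of a fixed net with $e^{O(n)}$ elements. Define a walk by letting $w_j'$ be the $i_j$th point in the list assigned to $\bar Y^j$, where the $i_j$ are independent and uniform on $\{1,\dots,K\}$. Given either $\cF_j$ or $\bar Y^j$, the step $w_j$ is uniform on $K$ disjoint unit squares. Thus
\[
h(w_j\mid\cF_j)=\log K=h(w_j\mid\bar Y^j),
\]
and the variance hypothesis holds with $\eps=0$. For large $L$, Proposition~\ref{p:entropy} gives $h(\bar Y^j)\ge-C$. Hence $\bar Y^j\notin\Omega$ with probability at most $(C+\log2)/(\delta_1^2m)\le\delta_1$.

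Put $v=\sum_{j<L}M^{-m(j+1)}w_j$. For $0\le k<m$ we have
\[
e_{mj+k}+v(mj+k)=\bar Y^j_k+w'_j(k-m)-Z_{mj+k}+r(k-m),\qquad|r|\le5.
\]
If $\bar Y^j\in\Omega$, the sum of the first two terms on the right lies in $S'$ for all but $\delta_1m$ values of $k$. The last term is at most $\eta$ in absolute value for all but $O_\eta(1)$ values of $k$. So the expected number of $k<n$ with $e_k+v(k)\notin S'_{2\eta}$ is at most $4\delta_1n=\delta n/2$. We can therefore fix $Z$ and $(u_j)$ so that at least $K^L/2$ sequences $(i_j)$ give at most $\delta n$ such indices. Let $\cV$ be the set of the corresponding vectors $v$. Then (1) holds.

Suppose the sequences defining $v,v'\in\cV$ first differ at $j$. Then $r=M^{mj}(v-v')$ satisfies $|r|\le6$ and $|r_1|\ge90\alpha^{-m}$. This proves (2). Moreover
\[
|(v-v')_0-l(v-v')_1|=\alpha^{-mj}|r_0-(mj+l)r_1|\ge3\alpha^{-mj}
\]
for $j\ge j_0=j_0(\alpha,m)$. Within one strip, the indices $i_j$ with $j<j_0$ thus determine those with $j\le L/4$. A strip therefore contains a proportion at most $2K^{j_0-L/4}\le\alpha^{-sn/10}$ of $\cV$.
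\end{proof}

The second lemma allows exceptions at past times to be moved into a small set $R$ by the choice of the next vector.

\begin{lemma}\label{l:repair}
In Lemma~\ref{l:many}, let $0<q<1$ satisfy $q^{4\delta}\ge\alpha^{-s/20}$. For large $n$, there is an elementary set $R$ with $|R|\le12q$ and the following property. Let $\cV$ belong to the family, let $T\subseteq\{1,\dots,n\}$ with $\#T\le2\delta n$, and let $(c_l)\in\T^T$. Then for at least $q^{2\delta n}\#\cV/2$ vectors $v\in\cV$, the arc of radius $\frac12\alpha^{-l-3n/4}$ about $c_l+v(-l)$ lies in $R$ for every $l\in T$.
\end{lemma}

\begin{proof}
Put $N_l=\lceil\alpha^{3n/4}\rceil$ for $l\le n/2$ and $N_l=\lceil\alpha^{5n/4}\rceil$ for $l>n/2$. Then
\[
\alpha^{n/4}\le N_l\alpha^{-l}\le2\alpha^{3n/4}.
\]
For each of these two values $N$, divide $\T$ into $N$ equal half-open cells. Select each cell of the two partitions independently with probability $q$. Let $R$ be the closure of the union of the selected cells and their neighbors. Then $|R|\le12q$ with probability at least $1/2$.

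Fix $\cV$, $T$ and $(c_l)$. Say that $v$ \emph{uses} the cell of length $1/N_l$ containing $c_l+v(-l)$, for each $l\in T$. Let $X$ be the number of $v\in\cV$ all of whose cells are selected. These vectors have the required property, and $\E X\ge q^{2\delta n}\#\cV$.

We have $v(-l)=\alpha^{-l}(v_0-lv_1)$. So the vectors that use a given cell for a given $l$ lie in $O(n)$ strips as in Lemma~\ref{l:many}(3). Each cell is thus used by $O(n^2)\alpha^{-sn/10}\#\cV$ vectors, and the total number of uses is at most $n\#\cV$. By the bounded differences inequality, $X<q^{2\delta n}\#\cV/2$ has probability at most $\exp(-\alpha^{sn/20}/O(n^3))$.

As $c_l$ varies, the assignment of cells to vectors takes at most $N_l\#\cV=e^{O(n)}$ values. There are therefore only $e^{O(n^2)}$ events to consider, and a union bound finishes the proof.
\end{proof}

The third lemma passes from finite orbits to sets of bases.

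\begin{lemma}\label{l:tree}
Let $1<b<b'$. Consider an infinite rooted tree of nodes $(t,y,a)$, all with $b<a<b'$. Suppose each node has $K\ge1$ children with a common step $n$, where $K$ and $n$ may depend on the node. Suppose that $y\ge100n$, that $a^n\ge4$, and that the last coordinates of the vectors of the children differ pairwise by at least $80a^{-n}$.

Along each branch $(t_j,y_j,a_j)$, the represented sequences $z^{(j)}$ converge to $(\xi a_\infty^k+g_k)$ with $\xi>0$. Moreover $|a_\infty-a_j|\le7a_j/y_j$, and for $k=t_j-l$ with $l\ge1$,
\begin{equation}\label{e:tail}
|\xi a_\infty^k+g_k-z_k^{(j)}|\le\sum_{i\ge l}9ib^{-i}.
\end{equation}
If children are chosen uniformly at random, the law of $a_\infty$ has lower local dimension at least
\[
\liminf_{j\to\infty}\frac{\log(K_0\cdots K_{j-1})}{t_{j+1}\log b'}
\]
at the limit of each branch.
\end{lemma}

\begin{proof}
At each step $y_{j+1}\ge y_ja_j^n/2\ge2y_j$ and $|a_{j+1}-a_j|\le3a_j/y_j$. This gives the bound on $a_\infty-a_j$. Convergence and \eqref{e:tail} follow from \eqref{e:past}. The difference $\xi a_\infty^{t_j}-y_j$ is bounded, so $\xi>0$.

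The bases of two children of $(t_j,y_j,a_j)$ differ by at least $80a_j^{1-n}/y_j$. The limits below a child are within $15a_j^{1-n}/y_j$ of its base. Limits below different children are therefore more than $1/y_{j+1}$ apart. So the interval of radius $1/y_j$ about $a_\infty$ has mass at most $(K_0\cdots K_{j-1})^{-1}$. Finally, $\log y_j\le t_j\log b'+O(1)$.
\end{proof}

We use below that a set of positive measure on which the lower local dimension is at least $s$ has dimension at least $s$. We may assume $\Delta>0$. Fix $\alpha\in\cD\cap J$ close to $\beta$, so that $s=s(\alpha)>0$ is close to $\Delta$. Let $U=(b,b')\subseteq J$ be a small neighborhood of $\alpha$ with $b>\sqrt\alpha$.

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
We may assume $\eps<1$. Put $q=\eps/12$, take $\delta$ small, and let $\eta$ be given by Lemma~\ref{l:many}. Choose $l_0$ with $\sum_{i>l_0}9i\alpha^{-i/2}\le\eta/2$. Take $n\ge l_0/\delta$ large, and let $R$ be given by Lemma~\ref{l:repair}. For large $n$ we can then shrink $U$ so that
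\[
\sum_{i\ge n+l}9ib^{-i}\le\tfrac14\alpha^{-l-3n/4}\qquad(1\le l\le n).
\]
We also arrange that the error in \eqref{e:lin} is at most $\min(\eta/2,\alpha^{-2n}/4)$ for $a\in U$ and large $y$.

Start from a root $(0,y,\alpha)$ with $y$ large. At a node $(t,y,a)$ representing $z$, let $T$ be the set of $l\in\{1,\dots,n\}$ such that either $l\le l_0$, or the arc of radius $\eta/2$ about $z_{t-l}$ is not contained in $S$. At the root, put $T=\emptyset$. We maintain the bound $\#T\le2\delta n$.

Choose $\cV$ by Lemma~\ref{l:many}(1) for $e=(z_t,\dots,z_{t+n-1})$. Apply Lemma~\ref{l:repair} with $c_l=z_{t-l}$, and use the resulting vectors to define the children, with step $n$. By \eqref{e:lin}, each child again has $\#T\le\delta n+l_0\le2\delta n$. The hypotheses of Lemma~\ref{l:tree} hold.

Consider a limit sequence through a node other than the root, and its term of index $t-l$, where $1\le l\le n$. If $l\notin T$, this term is within $\eta/2$ of $z_{t-l}$ by \eqref{e:tail}, so it lies in $S$. If $l\in T$, apply \eqref{e:lin} to the child and then \eqref{e:tail} at the child. The term is within $\frac12\alpha^{-l-3n/4}$ of $c_l+v(-l)$, so it lies in $R$. Thus all terms lie in $S\cup R$. The limit bases have dimension at least
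\[
\frac{(s-\delta)\lambda+2\delta\log q-(\log2)/n}{\log b'},
\]
which exceeds $\Delta-\eps$ for suitable choices of the parameters.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}(1)]
Take $U$ so small that $s_0=\inf_Us(\cdot)>0$, and put $\delta_r=s_0/(3r)$ for $r\ge1$. A \emph{rule of order $r$} consists of an open interval $U'\subseteq U$, a step $n$, a threshold $y_0$, and a choice of children for each node $(t,y,a)$ with $a\in U'$ and $y\ge y_0$. We require at least $b^{(s_0-\delta_r)n}$ children, satisfying the conditions on $y$, $n$ and the separation in Lemma~\ref{l:tree}. We also require that any limit sequence through one of them lie in $S$ at all but $2\delta_rn$ indices in $[t,t+n)$.

Apply Lemma~\ref{l:many} at any point of $\cD\cap U$, with $n$ large, and use \eqref{e:lin} and \eqref{e:tail}. This shows that the point lies in the interval of a rule of order $r$. For each $r$, fix a countable list of such rules whose intervals cover $\cD\cap U$.

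Start at $(0,y,\alpha)$, with $y$ large and a rule of order $1$, and choose children at random. Keep the current rule, of order $r$, until a node is reached at which some rule of order $r+1$ satisfies
\[
[a-7a/y,\,a+7a/y]\subseteq U',\qquad y\ge y_0,\qquad t\ge rn.
\]
Then switch to the first such rule. If a rule were kept forever, the limit base would have a law of positive lower local dimension, by Lemma~\ref{l:tree}. By Lemma~\ref{l:D} it would almost surely lie in $\cD$, and then the switching condition would eventually hold. So almost surely the order tends to infinity.

Along such a branch, $t_{j+1}/t_j\to1$ and the exceptional indices have density zero. By Lemma~\ref{l:tree}, the limit bases have dimension at least $s_0\log b/\log b'$. Shrinking $U$ and letting $\alpha\to\beta$ gives $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Take $g_k=0$, and let $(\beta',\beta)\subseteq J$ with $1<\beta'<\beta<\infty$. Suppose $\alpha\in(\beta',\beta)$ and $|E(\xi,\alpha)|\le\alpha^{-\theta}$. The compact set $E(\xi,\alpha)$ lies in the interior of an elementary set $S$ with rational endpoints and $|S|\le\beta'^{-\theta}$, and $\xi\alpha^k\in S$ for all large $k$. There are countably many such $S$. By Theorem~\ref{t:main}(1), these bases have dimension at most $\max(0,2-\theta\log\beta'/\log\beta)$. Covering $J$ by short intervals gives the upper bound.

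Conversely, apply Theorem~\ref{t:main}(2) on $(\beta',\beta)$ to an arc $S$ of length $\beta^{-\theta}-\eps$. The resulting limit sets lie in the closed set $S\cup R$, whose measure is at most $\beta^{-\theta}\le\alpha^{-\theta}$. Letting $\eps\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Mahler}]
Apply Theorem~\ref{t:main} with $g_k=0$. Use $S=[0,1/2]$ for the upper bound, and $S=[0,1/2-\eta]$ with $\eta\to0$ for the lower bounds. For (2), note that $2-\log2/\log(3/2)=0.2904\ldots$.
\end{proof}

\section{Discussion}\label{s:disc}

The exceptional set in Theorem~\ref{t:limit} cannot be removed. It contains the Pisot numbers, for which $E(1,\alpha)=\{0\}$. Moreover, Kari and Kopra \cite{KK} showed that for every nonintegral rational $\alpha>1$, finite unions of intervals of arbitrarily small measure can contain a whole sequence $(\{\xi\alpha^k\})$ with $\xi>0$. We do not know whether the set of bases admitting a limit set of measure less than $\alpha^{-2}$ is countable. Since $\cD$ contains no algebraic number, our results say nothing about $\alpha=3/2$ itself.

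For a fixed set $S$, Theorem~\ref{t:main}(1) bounds by $\Delta$ the dimension of the bases admitting a sequence that stays in $S$ for \emph{all} $k$. We have proved this bound to be sharp only after allowing exceptions of density zero, or after enlarging $S$ by a set of arbitrarily small measure. The obstacle is that Proposition~\ref{p:entropy} controls an average over time, so it does not exclude a single time at which all surviving sequences leave $S$. We expect equality to hold for $S$ itself. This would give bases arbitrarily close to $3/2$ for which Mahler's question has a positive answer.

\end{document}
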